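# Random quantum graphs are maximally asymmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random quantum graph in the model $QG(n,d)$, $2\le d\le n^2-3$, is known to have trivial classical and quantum automorphism groups almost surely. We prove that in this whole range its rigidity is robust, with an absolute constant and at the optimal scale, against all unital quantum channels. We also determine its distance to the nearest symmetric quantum graph. When $\min(d,n^2-1-d)\to\infty$, this distance is asymptotically the largest possible for any quantum graph with the same parameters.

## 1. Setting and results

Let $\operatorname{tr}$ be the normalized trace on $M_n$, with inner product $\langle x,y\rangle=\operatorname{tr}(x^*y)$ and norms $\|x\|_1,\|x\|_2$. The operator norm is $\|x\|$. Let $H$ be the real space of traceless Hermitian matrices, of dimension $N=n^2-1$.

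A quantum graph is an operator system $\mathbb C1+W+iW$, where $W\subset H$ is a subspace. In the model $QG(n,d)$, the subspace $W$ is Haar distributed of dimension $d$. Let $P=P_W$ be the orthogonal projection onto $W+iW$. For an orthonormal basis $(X_i)$ of $W$ put
$$Ax=\sum_i X_ixX_i,\qquad D=A1.$$
The quantum adjacency matrix is $\mathrm{id}+A$. An automorphism is a map $\operatorname{Ad}U$, with $U$ unitary, that preserves $W$.

For an operator $T$ on the Hilbert space $M_n$, the symbols $\operatorname{Tr}T$, $\|T\|_{HS}$ and $\|T\|$ have their usual meanings. We also put
$$\|T\|_2=\|T\|_{HS}/n,\qquad \|T\|_{\infty\to2}=\sup_{\|x\|\le1}\|Tx\|_2 .$$
Since $M_n$ has an orthonormal basis of unitaries, $\|T\|_2\le\|T\|_{\infty\to2}\le\|T\|$. A *channel* means a unital, trace-preserving, completely positive map on $M_n$.

### Previous results

Let $n\ge3$ and $2\le d\le n^2-3$.

- Chirvasitu and Wasilewski [CW] proved that a generic $W$ has trivial automorphism group.
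- Chirvasitu, Sołtan and Wasilewski [CSW] proved the same for both quantum automorphism groups: the one commuting with $A$ and the one preserving the operator system.

The second is the strongest earlier result I know of; see [C, GL] for related work on generic stabilizers. These theorems give no lower bound on the distance from symmetry.

For ordinary graphs such bounds are classical. Erdős and Rényi [ER] proved that every graph on $n$ vertices can be made symmetric by changing at most $(n-1)/2$ pairs, and that almost all graphs need $(1-o(1))n/2$ changes.

### New results

Put
$$m=\min(d,N-d),\qquad p=m/N,\qquad v=m(1-p),\qquad \theta=m^{-1/2}+n^{-1/2}.$$
Throughout, $m\ge2$, which is exactly the range above. "W.h.p." means with probability tending to $1$ as $n\to\infty$, uniformly in $d$. Constants $c,C>0$ and implied constants are absolute unless stated otherwise.

**Theorem A (robust rigidity).** W.h.p. the following hold.

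1. Every channel $\Phi$ satisfies
$$\|\Phi A-A\Phi\|_{\infty\to2}\ \ge\ c\sqrt m\,\|\Phi-\mathrm{id}\|_2 .$$
2. We have $\|A-A'\|\ge c\sqrt m$ for every self-adjoint operator $A'$ that leaves a proper unital $*$-subalgebra of $M_n$ invariant. In particular, this holds for $A'=A_{W'}$ whenever $W'$ has a nontrivial classical or quantum automorphism group.

The order $\sqrt m$ is optimal in both parts, because $\|A-\mathbb EA\|\le C\sqrt m$ w.h.p. and $\mathbb EA$ commutes with every channel.

Part 1 also covers approximate quantum symmetries. If $\rho:M_n\to M_n\otimes\mathcal C$ is a unital $*$-homomorphism with $(\operatorname{tr}\otimes\mathrm{id})\rho=\operatorname{tr}(\cdot)1$, then $(\mathrm{id}\otimes\varphi)\rho$ is a channel for every state $\varphi$ on $\mathcal C$.

Following [ER], define the *degree of asymmetry*
$$\operatorname{asym}(W)=\inf\{\|P_W-P_{W'}\|_{HS}^2:\ W'\subset H\text{ has a nontrivial automorphism}\}.$$

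**Theorem B (sharp asymmetry).**

1. W.h.p., simultaneously for all unitaries $U$,
$$\|P_{UWU^*}-P_W\|_{HS}^2=(2+O(\theta))\,v\,(1-|\operatorname{tr}U|^4),$$
and the left side is at least $cm(1-|\operatorname{tr}U|^2)$.
2. Every $W$ satisfies $\operatorname{asym}(W)\le 4m/(n+1)$. W.h.p.,
$$\operatorname{asym}(W)\ \ge\ \max\big(c,\,1-C\sqrt\theta\big)\,\frac{4m}{n+1}.$$

**Theorem C (every $n$).** Let $n\ge3$ and $2\le d\le n^2-3$. For $W$ in a nonempty Zariski-open set, $A$ leaves no proper unital $*$-subalgebra invariant. Hence the identity is the only channel commuting with $A$.

Theorem C implies the rigidity theorems of [CW] and [CSW], and its proof does not use them.

To prove Theorem A we show that a channel almost commuting with $A$ almost fixes certain matrices built from $D$. We then show that no projection of macroscopic rank and corank almost commutes with these matrices. A semigroup argument turns this into a linear bound. The idea of using $D$ comes from [CW].

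## 2. Preliminaries

Write $L_a,R_a$ for left and right multiplication, $Jx=\operatorname{tr}(x)1$, and $Q=\mathrm{id}-J$. An orthonormal basis $(\sigma_a)$ of $H$ satisfies
$$\sum_a\sigma_ax\sigma_a=n^2\operatorname{tr}(x)1-x. \tag{1}$$
Hence $A_W+A_{W^\perp}=n^2J-\mathrm{id}$. This operator commutes with all channels and preserves all unital subalgebras. All three theorems are therefore invariant under $W\mapsto W^\perp$, and **we assume $d=m\le N/2$**.

For a channel $\Phi x=\sum_sV_sxV_s^*$ define
$$\delta(\Phi)=1-n^{-2}\operatorname{Tr}\Phi=1-\sum_s|\operatorname{tr}V_s|^2,$$
$$|x|_\Phi^2=\sum_s\|[V_s,x]\|_2^2=2\operatorname{Re}\langle x,x-\Phi x\rangle .$$
Channels contract both $\|\cdot\|$ and $\|\cdot\|_2$. Hence
$$\|x-\Phi x\|_2^2\le|x|_\Phi^2\le2\|x\|_2\|x-\Phi x\|_2.$$
Together with the Leibniz rule, this gives, for Hermitian $h$ and any operator $T$,
$$\begin{gathered}|1|_\Phi=0,\qquad |xy|_\Phi\le|x|_\Phi\|y\|+\|x\||y|_\Phi,\qquad |e^{ih}|_\Phi\le|h|_\Phi,\\ |Tx|_\Phi^2\le2\|Tx\|_2\big(\|T\|\,|x|_\Phi+\|[\Phi,T]\|_{\infty\to2}\|x\|\big).\end{gathered}\tag{2}$$

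**Lemma 1.** Suppose that a channel $\Phi\ne\mathrm{id}$ commutes with $A$, or that one of the two quantum automorphism groups is nontrivial. Then $A$ leaves a proper unital $*$-subalgebra invariant.

*Proof.* In the first case take the fixed points of $\Phi$. They form an algebra by (2).

In the second case take $\{x:\rho(x)=x\otimes1\}$, where $\rho$ is the action. This is proper because the action is faithful. It is clearly invariant if $\rho$ commutes with $A$. If $\rho$ preserves the operator system, argue as in [CSW]: we have $\rho(X_i)=\sum_jX_j\otimes u_{ji}$ with $u$ unitary, so for fixed $x$,
$$\rho(Ax)=\sum_{j,k}X_jxX_k\otimes\sum_iu_{ji}u_{ki}^*=Ax\otimes1.\qquad\square$$

## 3. Proof of Theorem C

The condition that $A(D^k)$, $0\le k<n$, generate $M_n$ is Zariski-open. It excludes proper invariant unital subalgebras. So by Lemma 1 one example suffices.

Choose a loopless multigraph on $\{1,\dots,n\}$ with $m-1$ edges and multiplicities at most two. Call $\{a,b\}$ *usable* if it is not a double edge and $\deg a\ne\deg b$. We can make the usable pairs form a connected graph:

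- If $(n,m)\ne(3,4)$, then $1\le m-1\le(n-1)(n-2)$, so we can leave a vertex isolated. Every pair consisting of an isolated and a non-isolated vertex is usable.
- If $(n,m)=(3,4)$, take the edge $\{1,2\}$ and the double edge $\{2,3\}$.

To a single edge attach the matrix $i\sqrt{n/2}\,(e_{ab}-e_{ba})$. To a double edge attach this matrix and $f_{ab}=\sqrt{n/2}\,(e_{ab}+e_{ba})$. These are $X_2,\dots,X_m$.

Let $X_1=y$ be a generic diagonal unit vector of $H$. Then all $y_a\ne0$, and $D=y^2+\frac n2\operatorname{diag}(\deg a)$ has simple spectrum, because $y_a^2-y_b^2$ is nonconstant on the connected sphere of such $y$. Near this subspace, the spectral projections $E_a$ of $D$ depend analytically on $W$.

Fix a usable pair and replace $X_1$ by $y\cos t+f_{ab}\sin t$, with $t\neq0$ small. The eigenvectors $\xi_a,\xi_b$ of $D$ can be taken real in $\operatorname{span}(e_a,e_b)$. Thus $\xi_a^*X_i\xi_a=0$ for $i\ge2$, and
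$$\xi_a^*A(E_a)\xi_b=(\xi_a^*X_1\xi_a)(\xi_a^*X_1\xi_b).$$
The first factor is close to $y_a$. If the second vanished, $X_1$ would commute with $D$ on this plane, and hence with $\operatorname{diag}(\deg a,\deg b)$. It does not.

So the analytic function $E_aA(E_a)E_b$ is not identically zero. At some nearby $W$ these functions are nonzero for all usable pairs. Together with their adjoints they generate $M_n$. $\square$

## 4. Random estimates

Let $X=(X_1,\dots,X_m)$ be a Haar orthonormal frame in $H$. View it as an isometry $\mathbb C^m\to M_n$, so that $P=XX^*$. By (1), $\mathbb EA=p(n^2J-\mathrm{id})$. Put
$$P_0=P-pQ,\qquad B=\frac{A-\mathbb EA}{\sqrt m},\qquad Y=B1=\frac{D-m}{\sqrt m}.$$
Then $[\Phi,A]=\sqrt m\,[\Phi,B]$ for every channel. Orthogonal invariance and $\|P_0\|_{HS}^2=v$ give, in the basis $(\sigma_a)$,
$$\mathbb E\,(P_0)_{ab}(P_0)_{kl}=\frac{v}{(N-1)(N+2)}\Big(\delta_{ak}\delta_{bl}+\delta_{al}\delta_{bk}-\frac2N\delta_{ab}\delta_{kl}\Big).\tag{3}$$

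**Lemma 2.** For an absolute constant $C_0$, each of the following has probability at least $1-e^{-n}$:

- (a) $\|B\|\le C_0$;
- (b) $\|Bx\|\le C_0$, for any fixed $x$ with $\|x\|\le1$;
- (c) $\|x\|\le\kappa\|x\|_2$ for all $x\in W+iW$, where $\kappa=C_0\theta\sqrt m$.

*Proof.* We use the Gaussian comparison method of Haagerup–Thorbjørnsen and Pisier [HT, P]. Let $G_i,G_i'$ be independent GUE matrices with $\mathbb E\operatorname{tr}G_i^2=1$. Recall that $\mathbb E\|G_i\|^{2n}\le C^{2n}$.

Realize $W$ as the span of the traceless parts $G_i^0$. By invariance,
$$\mathbb E\Big[\sum_i L_{G_i^0}R_{G_i^0}\,\Big|\,W\Big]=\frac N{n^2}A.$$
Apply Jensen's inequality, replace the mean by an independent copy, and rotate $(G,G')$ by $45^\circ$. Then restore the traces by Jensen's inequality again. For any seminorm $\nu$ this gives
$$\|\nu(A-\mathbb EA)\|_{L^{2n}}\le4\|\nu(Z)\|_{L^{2n}},\qquad Z=\sum_iL_{G_i}R_{G_i'}.$$
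By Wick's formula, every mixed moment of order $2n$ lies between $0$ and $\mathbb E\operatorname{tr}G_1^{2n}$. Their sum is $m^n\,\mathbb E\operatorname{tr}G_1^{2n}$. Therefore
$$\mathbb E\operatorname{Tr}Z^{2n}=n^2\sum_{i_1,\dots,i_{2n}}(\mathbb E\operatorname{tr}G_{i_1}\cdots G_{i_{2n}})^2\le(C\sqrt m)^{2n}.$$
Since $Z$ is self-adjoint, Markov's inequality gives (a).

Conditionally on $G$, the variable $\xi^*(Zx)\zeta$ is Gaussian with second moment at most $n^{-1}\sum\|G_i\|^2$, for unit vectors $\xi,\zeta$. Nets of size $e^{Cn}$ bound the $L^{2n}$ norm of $\|Zx\|$ by $C\sqrt m$. This gives (b).

For unit $u\in\mathbb R^m$, the vector $Xu$ is uniform on the sphere of $H$. So $\mathbb P(|\xi^*(Xu)\xi|>t)\le2e^{-cnt^2}$. Nets of size $e^{C(m+n)}$ give (c). $\square$

Let $\mathcal G$ be the event that (a), (c), and (b) for $x=1$ all hold. On $\mathcal G$, expanding the square gives
$$\sum_i\|zX_i\pm X_iz\|_2^2=(2m+O(\sqrt m))\|z\|_2^2\qquad(\operatorname{tr}z=0).\tag{4}$$

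We use concentration on $SO(N)$ [M, Ch. 5] in the following form. Suppose $|f|\le n^{O(1)}$, and the restriction of $f$ to $\mathcal G$ is $L$-Lipschitz for $\|X-X'\|_{HS}$, with $L\ge1$. Then, for fixed $t>0$ and large $n$,
$$\mathbb P\big(X\in\mathcal G,\ |f-\mathbb Ef|>tL\big)\le Ce^{-cn^2t^2}.\tag{5}$$
To obtain this form, extend $f|_{\mathcal G}$ to a Lipschitz function with the same bound. This changes the mean by at most $n^{O(1)}e^{-n}$.

Call $L_aR_b$ an *atom* if $\|a\|_2,\|b\|\le1$ or if $\|a\|,\|b\|_2\le1$. Let $\|\cdot\|_\flat$ be the norm whose unit ball is the convex hull of the atoms.

**Lemma 3.** W.h.p., every operator $S$ that preserves Hermitian matrices satisfies
$$\|PSP\|_{HS}^2=p^2\|S\|_{HS}^2+v\,(n^{-2}\operatorname{Tr}S)^2+O(\theta m\|S\|_\flat^2).$$

*Proof.* Let $S$ be an atom and $X,X'\in\mathcal G$. Then $\|SX\|,\|S^*X\|\le\kappa$ and $\|SX\|_{HS}^2\le\|D\|\le Cm$. Hence
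$$\|X^*SX-X'^*SX'\|_{HS}\le2\kappa\|X-X'\|_{HS}.$$
For atoms $S,S'$, the function $f=\langle X^*SX,X^*S'X\rangle_{HS}$ is therefore $C\theta m$-Lipschitz on $\mathcal G$.

The quantity $f-\mathbb Ef$ is real-multilinear in the four matrices defining $S$ and $S'$. Take $1/8$-nets of the four unit balls, each in its own norm. They have size $e^{Cn^2}$. By (5) with $t$ a large constant, w.h.p. $|f-\mathbb Ef|\le C\theta m$ on the nets. By multilinearity this holds, with $2C$, for all atoms, and so for their convex hull.

Finally let $\|S\|_\flat\le1$. Then $\|S\|_{HS}\le n$ and $\|S1\|_2,\|S^*1\|_2\le1$. With $S_0=QSQ$, formula (3) gives
$$\mathbb E\|PSP\|_{HS}^2=p^2\|S_0\|_{HS}^2+v\,\frac{(\operatorname{Tr}S_0)^2+\operatorname{Tr}S_0^2-\frac2N\|S_0\|_{HS}^2}{(N-1)(N+2)}.$$
This is the stated main term up to $O(m/n^2)$. $\square$

## 5. A deterministic reduction

Consider two properties of $B$.

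- **(I)** $\|[L_g+R_{g^*},B]\|_2\ge c_1\|g\|_2$ for all traceless $g$.
- **(II)** Every channel $\Theta$ with $\delta(\Theta)\ge\delta_0$ satisfies $\|[\Theta,B]\|_{\infty\to2}\ge\epsilon_0$.

**Proposition 4.** For each $c_1>0$ there is $\delta_0>0$ with the following property. If $\|B\|\le C_0$ and (I), (II) hold, then so do both conclusions of Theorem A, with $c$ depending only on $c_1$ and $\epsilon_0$.

*Proof.* Write the Kraus operators of $\Phi$ as $V_s=w_s+\Delta_s$, with $w_s$ scalar and $\Delta_s$ traceless. Then $\delta:=\delta(\Phi)=\sum\|\Delta_s\|_2^2$, and
$$\Phi-\mathrm{id}=-\delta\,\mathrm{id}+L_g+R_{g^*}+\Psi,\qquad g=\sum_s\bar w_s\Delta_s,\quad\Psi=\sum_sL_{\Delta_s}R_{\Delta_s^*}.$$
Here $\|\Psi\|_2\le\delta$. By (I), $c_1\|g\|_2\le\|[\Phi,B]\|_2+2C_0\delta$. So for some $C_1=C_1(c_1)$,
$$\|\Phi-\mathrm{id}\|_2\le C_1\big(\delta+\|[\Phi,B]\|_2\big).\tag{6}$$

Put $s=1/(4C_1^2)$, $\delta_0=s/2$ and $\epsilon=\|[\Phi,B]\|_{\infty\to2}$. If $\delta\le\epsilon$, then (6) proves part 1.

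Otherwise $\mathcal L=(\mathrm{id}-\Phi)/\delta$ satisfies $n^{-2}\operatorname{Tr}\mathcal L=1$ and $\|\mathcal L\|_2\le2C_1$. The maps $\Theta_t=e^{-t\mathcal L}$ are channels, being Poisson mixtures of powers of $\Phi$. The function $t\mapsto\delta(\Theta_t)$ vanishes at $0$ and has derivative $1$ there. Its second derivative is bounded by $\|\mathcal L\|_2^2\le4C_1^2$. So $\delta(\Theta_s)\ge\delta_0$, and Duhamel's formula gives
$$\epsilon_0\le\|[\Theta_s,B]\|_{\infty\to2}\le s\epsilon/\delta.$$
Thus $\delta\le s\epsilon/\epsilon_0$, and (6) again proves part 1.

For part 2, let $\Phi$ be the trace-preserving conditional expectation onto the invariant subalgebra. It commutes with $A'$, so
$$\epsilon':=\|[\Phi,B]\|\le2\|A-A'\|/\sqrt m.$$
Now $\mathrm{id}-\Phi$ is an orthogonal projection of rank $\delta n^2>0$. Hence $\|\Phi-\mathrm{id}\|_2=\sqrt\delta$ and $\|[\Phi,B]\|_2\le\sqrt{2\delta}\,\epsilon'$. Dividing (6) by $\sqrt\delta$ gives $1\le C_1(\sqrt\delta+\sqrt2\epsilon')$. Part 1 gives $\sqrt\delta\le\epsilon'/c$, so $\epsilon'$ is bounded below. The last assertion of part 2 follows from Lemma 1. $\square$

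**A formula for (I).** For $h\in H$ put
$$S_h=i(L_h-R_h),\qquad\alpha(h)=\|PS_hP\|_{HS}^2,\qquad\beta(h)=\|(1-P)S_hP\|_{HS}^2.$$
The operator $S_h$ is real and antisymmetric on $H$. The linear map $\mathcal F:|a\rangle\langle b|\mapsto L_aR_{b^*}$ is an isometry from $\|\cdot\|_{HS}$ to $\|\cdot\|_2$, and $\mathcal F(P_0)=\sqrt mB$. Checking on rank-one operators gives
$$[L_g+R_{g^*},\mathcal F(T)]=\mathcal F(\operatorname{ad}_gT+T\operatorname{ad}_g^*).$$
For $g=h+ih'$ and $T=P_0$, the argument on the right is $-i(S_hP_0+P_0S_h)+[S_{h'},P]$. Separate real and imaginary parts, and take blocks with respect to $P$. Since $p\le1/2$,
$$m\|[L_g+R_{g^*},B]\|_2^2\ge\alpha(h)+2(1-2p)^2\beta(h)+2\beta(h').\tag{7}$$

**A tool for (II).** Call a projection $E\in M_n$ *$\eta$-balanced* if $\eta\le\operatorname{tr}E\le1/2$. The next lemma adapts the level-set argument of Cheeger and Connes.

**Lemma 5.** For each $\delta_0>0$ there are $\eta,C'>0$ with the following property. For any channel $\Theta$ with $\delta(\Theta)\ge\delta_0$ and any finite family of matrices $z_k$, some $\eta$-balanced $E$ satisfies
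$$\sum_k\|[E,z_k]\|_2^2\le C'\sum_k|z_k|_\Theta\|z_k\|_2.$$

*Proof.* Replacing $\Theta$ by $(\Theta+\Theta^*)/2$ changes neither $\delta$ nor $|\cdot|_\Theta$. So we may take the Kraus operators $V_s$ Hermitian. Let $h=\sum\gamma_sV_s$, with independent standard real Gaussians $\gamma_s$. Then $\mathbb E\operatorname{tr}h^2=1$, and Wick's formula gives $\mathbb E\operatorname{tr}h^4\le3$.

Let $Z$ be the distance between two independently and uniformly chosen eigenvalues of $h$. Then $\mathbb EZ^2=2\delta(\Theta)$ and $\mathbb EZ^4\le48$. By Hölder's inequality, $\mathbb EZ\ge b:=\delta_0^{3/2}/3$.

Put $E_u=1_{(u,\infty)}(h)$ and $t_u=\operatorname{tr}E_u$. Computing in an eigenbasis of $h$ and using Cauchy–Schwarz,
$$\mathbb E\int2t_u(1-t_u)\,du=\mathbb EZ,\qquad\mathbb E\int\|[E_u,z]\|_2^2\,du\le|z|_\Theta\|z\|_2.$$
Since $t_u(1-t_u)\le u^{-2}\operatorname{tr}h^2$, the region $t_u(1-t_u)<\eta$ contributes at most $2\int\min(\eta,u^{-2})\,du=8\sqrt\eta$ to the first integral. Choose $8\sqrt\eta=b/2$. The remaining region then has $(\mathbb P\times du)$-measure at least $b$. Average over it, and replace $E_u$ by $1-E_u$ if necessary. $\square$

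## 6. Large $m$

By (4) and Lemma 3, w.h.p. all unit $h\in H$ satisfy
$$\alpha(h)=(2p+O(\theta))m,\qquad\beta(h)=(2-2p+O(\theta))m.$$
By (7), property (I) holds w.h.p. with an absolute $c_1$ once $m\ge m_1$, a large absolute constant. We turn to (II).

**Lemma 6.** After enlarging $m_1$, the following holds for each fixed $K\ge1$. For $m\ge m_1$, w.h.p. the spectral distribution $\mu$ of $Y$ gives mass at most $CK^{-1/2}$ to every interval of length $1/K$.

*Proof.* For $a<b$, let $\partial_{ab}$ differentiate along the rotation of $W$ in the plane of $\sigma_a,\sigma_b$. Direct computation gives $\sum\partial_{ab}^2P_0=-2NP_0$. Hence $\sum\partial_{ab}^2Y=-2NY$.

For unit $h\in H$ let $S=(L_h+R_h)/2$, so that $\langle h,D\rangle=\operatorname{Tr}(PS)$. Using (4), Lemma 3 and $\|JSP\|_{HS}\le1$, we get
$$\sum_{a<b}\langle h,\partial_{ab}Y\rangle^2=\frac4m\|(Q-P)SP\|_{HS}^2=2(1-p)+O(\theta)\ge\frac12.\tag{8}$$
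This holds for all $h$ on an event $\mathcal G'$ of probability $1-o(1)$.

Let $F(x)=\tanh(K(x-x_0))$ and $I=[x_0-2/K,x_0+2/K]$. The derivative $dF_Y$ of the matrix function $F$ is a positive operator. Its eigenvalues are the divided differences of $F$ at pairs of eigenvalues of $Y$. They are at most $K$, and at least $cK$ for pairs in $I$. Integration by parts and (8) give
$$Cn^2\ge2N\,\mathbb E\langle Y,F(Y)\rangle=\mathbb E\sum_{a<b}\langle\partial_{ab}Y,dF_Y\,\partial_{ab}Y\rangle\ge cKn^2\,\mathbb E[1_{\mathcal G'}\mu(I)^2]-K.$$
So $\mathbb E\mu(I)\le CK^{-1/2}$ for large $n$.

Let $0\le\phi\le1_I$ be $K$-Lipschitz and equal to $1$ on the middle half of $I$. Since $\|Y-Y'\|_1\le2\|X-X'\|_{HS}$, the function $\operatorname{tr}\phi(Y)$ is $2K$-Lipschitz in $X$. Apply (5) to the finitely many $x_0\in K^{-1}\mathbb Z$ with $|x_0|\le C_0+1$. $\square$

**Lemma 7.** For each $\eta>0$ there is $K$ such that, for $m\ge\max(m_1,K)$, w.h.p. every $\eta$-balanced $E$ satisfies
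$$\sum_{k=1}^K\big\|[E,B(e^{ikY/C_0})]\big\|_2\ge1.$$

*Proof.* Let $y=Y/C_0$, with spectral distribution $\mu_y$. By Lemma 6,
$$\sum_{k,l=1}^K|\operatorname{tr}e^{i(k-l)y}|^2=\iint\Big|\sum_{k=1}^Ke^{ik(u-u')}\Big|^2d\mu_y\,d\mu_y\le CK^{3/2},$$
because the integrand is at most $\min(K^2,C|u-u'|^{-2})$. Hence
$$\sum_{k,l=1}^K|\operatorname{tr}e^{i(k-l)y}|\le CK^{7/4}.\tag{9}$$
We prove the conclusion for *all* Hermitian contractions $y$ satisfying (9). This removes the dependence between $y$ and $B$.

Fix such a $y$ and an $\eta$-balanced $E$. Put $x_k=e^{iky}$, $t=\operatorname{tr}E$, $E^\perp=1-E$, and
$$f(X)=\sum_{k=1}^K\|EB(x_k)E^\perp\|_1.$$

*The mean.* For a unitary $x$ put $z_{ab}=E\sigma_ax\sigma_bE^\perp$. Then $\sqrt m\,EB(x)E^\perp=\sum(P_0)_{ab}z_{ab}$. By (1) and Bessel's inequality,
$$\sum_{a,b}\|z_{ab}\|_2^2=n^4t(1-t)+O(n^2),\qquad\sum_{a,b}\langle z_{ab},z_{ba}\rangle=O(n^2),\qquad\Big\|\sum_az_{aa}\Big\|_2\le1.$$
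So (3) gives $\mathbb E\|EB(x)E^\perp\|_2^2=(1-p)t(1-t)+O(n^{-2})$. Now use $\|z\|_2^2\le\|z\|_1\|z\|$ and Lemma 2(b). The exceptional event contributes at most $n^{O(1)}e^{-n}$, and we obtain $\mathbb Ef\ge c\eta K$.

*The Lipschitz constant.* Let $X,X'\in\mathcal G$ and $Z=X-X'$. By duality, for some contractions $h_k$,
$$|f(X)-f(X')|\le m^{-1/2}\Big|\sum_{i,k}\operatorname{tr}\big(h_k(Z_ix_kX_i+X_i'x_kZ_i)\big)\Big|.$$
On $\mathcal G$ we have $\|Az\|_2\le m|\operatorname{tr}z|+C\sqrt m\|z\|_2$. By (9) and $m\ge K$,
$$\sum_i\Big\|\sum_kx_kX_ih_k\Big\|_2^2\le\sum_{k,l}\|A(x_l^*x_k)\|_2\le CmK^{7/4}.$$
The same bound holds for $\sum_i\|\sum_kh_kX_i'x_k\|_2^2$. By Cauchy–Schwarz, $f$ is $CK^{7/8}$-Lipschitz on $\mathcal G$.

*The union bound.* By (5),
$$\mathbb P\big(X\in\mathcal G,\ f<c\eta K/2\big)\le C\exp(-c'\eta^2K^{1/4}n^2).$$
The admissible pairs $(E,y)$ have a $K^{-2}$-net in operator norm of size $(CK^2)^{2n^2}$. On $\mathcal G$, moving to the net changes $f$ by $O(1)$. Choose $K$ with $\eta^2K^{1/4}\gg\log K$. $\square$

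Now let $\delta_0$ be given. Take $\eta$ from Lemma 5 and $K$ from Lemma 7. If $\|[\Theta,B]\|_{\infty\to2}\le\epsilon\le1$, then (2) gives $|Y|_\Theta\le C\epsilon^{1/2}$, and then
$$|B(e^{ikY/C_0})|_\Theta\le C_K\epsilon^{1/4}\qquad(k\le K).$$
For small $\epsilon$, Lemmas 5 and 7 force $\delta(\Theta)<\delta_0$. This is (II).

By Proposition 4, **Theorem A holds for all $m\ge m_0$**, where $m_0$ is an absolute constant.

## 7. Fixed $m\ge2$

In this section constants may depend on $m$. Let $G=(G_1,\dots,G_m)$ be independent GUE matrices. Obtain $X$ by applying Gram–Schmidt to their traceless parts. Then $\|G_i\|\to2$ and $\|X_i-G_i\|\to0$ in probability.

By Voiculescu's theorem [V], the moments of $G$ converge in probability to those of a free semicircular family $s_1,\dots,s_m$. Let $(\mathcal M,\tau)$ be the von Neumann algebra it generates. Define polynomials
$$y_0=\sum_is_i^2,\qquad y_k=\sum_is_iy_0^ks_i .$$
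Thus $y_k(X)=A(D^k)$.

**Lemma 8.**

- (a) The vectors of $L^2(\mathcal M)$ commuting with $y_0$ form $L^2(W^*(y_0))$. The projection of $s_js_i$ onto this space is $\delta_{ij}y_0/m$.
- (b) Only scalar vectors commute with both $y_0$ and $y_1$.
- (c) Let $\partial$ be a derivation from the polynomials into the bimodule $\mathcal K=L^2(\mathcal M)\otimes L^2(\mathcal M)$, where $a(\xi\otimes\xi')b=a\xi\otimes\xi'b$. If $\partial y_k=0$ for all $k\ge0$, then $\partial=0$.

*Proof.* The decomposition below comes from the study of the cup subalgebra in [JSW, B].

(a) Identify $L^2(\mathcal M)$ with the full Fock space over $\mathbb C^m$. Put $u=m^{-1/2}\sum e_i\otimes e_i$, $S\xi=u\otimes\xi$ and $T\xi=\xi\otimes u$. Then $S,T$ are commuting isometries. Left multiplication by $y_0$ is
$$\sqrt m(S+S^*)+m+1-P_{\rm vac},$$
where $P_{\rm vac}$ projects onto the vacuum. Right multiplication is the same with $T$ in place of $S$. The space $\mathcal H_0=L^2(W^*(y_0))$ is the closed span of the $u^{\otimes j}$.

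Let $w$ run through a homogeneous orthonormal basis of the positive-degree part of $\ker S^*\cap\ker T^*$. Put $w_{a,b}=S^aT^bw$. By induction on degree, these vectors and $\mathcal H_0$ span the Fock space.

Put $\lambda=1/m$ if $\deg w=1$, and $\lambda=0$ otherwise. Reading terms with a negative index as zero, we have
$$S^*w_{0,b}=\lambda w_{0,b-1},\qquad T^*w_{a,0}=\lambda w_{a-1,0}.$$
Consequently
$$\langle w_{a,b},w'_{a',b'}\rangle=\langle w,w'\rangle\,\delta_{a+b,a'+b'}\,\lambda^{|a-a'|}.$$
Since $\lambda\le1/2$, the $w_{a,b}$ form a Riesz basis of a subspace $\mathcal H_w$. These subspaces reduce $S$ and $T$, and are orthogonal to each other and to $\mathcal H_0$.

Suppose $\sum c_{a,b}w_{a,b}$ is killed by $S+S^*-T-T^*$. For $a,b\ge1$, the coefficient of $w_{a,b}$ gives
$$c_{a+1,b}-c_{a,b+1}=c_{a,b-1}-c_{a-1,b}.$$
These differences are constant along diagonals and square-summable, so they vanish. Thus $c_{a,b}=\gamma_{a+b}$. The coefficient of $w_{0,b}$, $b\ge1$, now gives $\gamma_{b-1}=\lambda\gamma_{b+1}$. Since $\gamma$ is bounded, $\gamma=0$. This proves the first claim. The second follows by projecting $e_j\otimes e_i+\delta_{ij}1$ onto $\mathcal H_0$.

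(b) These vectors form the $L^2$-space of the relative commutant. By (a), it suffices to consider a bounded $f(y_0)$ commuting with $y_1$. The vector
$$w=\sum_{i,j}e_i\otimes e_j\otimes e_j\otimes e_i-u\otimes u$$
is nonzero because $m\ge2$, and it is killed by $S^*$ and $T^*$. It is the projection of $y_1$ onto $\mathcal H_w$. So $f(y_0)w=wf(y_0)$.

On $\mathcal H_w\cong\ell^2\otimes\ell^2$, the operators $S,T$ are the shifts in the two factors. Hence the joint spectral measure at $w/\|w\|$ of left and right multiplication by $y_0$ is a product of two semicircle laws on $[(\sqrt m-1)^2,(\sqrt m+1)^2]$. So $f$ is almost everywhere constant on this interval. The law of $y_0$ is Marchenko–Pastur, which is absolutely continuous with the same support. Thus $f(y_0)$ is scalar.

(c) Put $\zeta_i=\partial s_i$. Since $\partial y_0=0$, the hypothesis says that $\sum_i(s_ix\zeta_i+\zeta_ixs_i)=0$ for every polynomial $x$ in $y_0$. The same then holds for $x_t=e^{ity_0}$. Therefore
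$$\Big\|\sum_is_ix_t\zeta_i\Big\|^2=-\sum_{i,j}\langle s_ix_t\zeta_i,\zeta_jx_ts_j\rangle.$$
By the Riemann–Lebesgue lemma, $x_t\to0$ weakly as $t\to\infty$. So the right side tends to $0$, as one sees by approximating the $\zeta_i$ by sums of elementary tensors.

By (a) and the mean ergodic theorem, the Cesàro means of $x_t^*s_js_ix_t$ converge to $\delta_{ij}y_0/m$ in $L^2$. Being bounded, they converge strongly. So the Cesàro means of the left side tend to $m^{-1}\sum\langle\zeta_i,y_0\zeta_i\rangle$. Since $y_0\ge(\sqrt m-1)^2>0$, we get $\zeta=0$. $\square$

### Property (I)

Hastings [Ha] proved that for independent Haar unitaries $U_1,U_2$, the norm of $\frac14\sum_i(\operatorname{Ad}U_i+\operatorname{Ad}U_i^*)$ on traceless matrices tends to $\sqrt3/2$ in probability. So w.h.p. $\sum_i\|[h,U_i]\|_2^2\ge1/2$ for all unit $h\in H$.

Couple $U_i$ and $G_i$ to have the same ordered eigenvectors. Convergence of the two empirical spectral distributions gives $\|U_i-e^{2\pi iF(G_i)}\|\to0$ in probability, where $F$ is the semicircle distribution function. So w.h.p. $U_i$ is within $1/10$ of a fixed polynomial in $X_i$. It follows that, for all unit $h\in H$,
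$$\alpha(h)+\beta(h)=\sum_i\|[h,X_i]\|_2^2\ge c.\tag{10}$$

Write $S_hX_i=\sum_j\omega_{ji}X_j+r_i$ with $r_i\perp W$. The matrix $\omega$ is antisymmetric, so $S_hD=\sum(r_iX_i+X_ir_i)$. Hence $\|[h,D]\|_2\le C\sqrt{\beta(h)}$.

By Lemma 8(a), $[s_i,s_j]$ is orthogonal to the kernel of the self-adjoint operator $[y_0,\cdot]$. So for each $\epsilon>0$ there is a polynomial $a$ with $\|[s_i,s_j]-[y_0,a]\|_2<\epsilon$. W.h.p. the same inequality holds at $X$. Then
$$|\omega_{ji}|=|\operatorname{tr}(h[X_i,X_j])|\le\epsilon+C_\epsilon\sqrt{\beta(h)}.$$
Since $\alpha(h)=\sum\omega_{ji}^2$, taking $\epsilon$ small in (10) gives $\beta(h)\ge c$. As $p\to0$, inequality (7) proves (I).

### Property (II)

Fix $\eta>0$. Constants may now also depend on $\eta$. Put
$$\Pi_Ez=EzE^\perp+E^\perp zE,\qquad F_E(G)=(\Pi_Ey_k(G))_{0\le k\le K}.$$
Tuples carry the Hilbert norm induced by $\|\cdot\|_2$. Note that $\|\Pi_Ez\|_2=\|[E,z]\|_2$.

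A *moment neighbourhood* is a set of Hermitian tuples defined by $\|G_i\|\le3$ and by requiring finitely many moments to lie within a fixed tolerance of those of $s$.

**Lemma 9.** There are $K$, constants $\epsilon_1,c_2>0$ and a moment neighbourhood $\mathcal O$, all independent of $n$, with the following property. Suppose $G\in\mathcal O$, $E$ is $\eta$-balanced with trace $t$, and $\|F_E(G)\|\le\epsilon_1$. Then the derivative $dF_E(G)$ has at least $3t(1-t)n^2$ singular values that are at least $c_2$.

*Proof.* We may complexify, which preserves singular values. The Jacobian $\mathcal J$ of $(y_0,\dots,y_K)$ is a matrix whose entries are sums of terms $L_aR_b$, with $a,b$ polynomials. The same formula defines an operator $\mathcal J(s):\mathcal K^m\to\mathcal K^{K+1}$ with entries in $\mathcal M\bar\otimes\mathcal M^{op}$.

By Lemma 8(c), the kernels of these operators decrease to $0$ as $K\to\infty$. Since $m\ge2$, we can fix $K\ge1$ so that the range projection has trace greater than $1.9$. Here the trace is $\operatorname{Tr}\otimes\tau\otimes\tau$.

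Let $\Lambda$ bound $\|\mathcal J\|^2$ at $s$ and at all tuples with $\|G_i\|\le3$. Put $T=1-(1-\mathcal J\mathcal J^*/\Lambda)^j$, with $j$ so large that $T(s)$ has trace greater than $1.8$. Then
$$0\le T\le1,\qquad T\le(j/\Lambda)\mathcal J\mathcal J^*.$$
Write the sum of the diagonal entries of $T$ as $\sum_\ell L_{a_\ell}R_{b_\ell}$. Then $\sum\tau(a_\ell)\tau(b_\ell)>1.8$. At $G$, with $\Pi_E$ acting in each component,
$$n^{-2}\operatorname{Tr}(\Pi_ET)=\sum_\ell\Big(\operatorname{tr}(Ea_\ell)\operatorname{tr}(E^\perp b_\ell)+\operatorname{tr}(E^\perp a_\ell)\operatorname{tr}(Eb_\ell)\Big).$$

By Lemma 8(b), for each polynomial $a$ the vector $a-\tau(a)$ is an $L^2$-limit of polynomials $[y_0,a']+[y_1,a'']$. Also $\operatorname{tr}(E[y,a'])=\operatorname{tr}([E,y]a')$. So by shrinking $\mathcal O$ and $\epsilon_1$ we can make $\operatorname{tr}(Ea(G))$ as close as we wish to $t\tau(a)$, uniformly in $n$ and $E$. The same holds for $E^\perp$, with $1-t$ in place of $t$.

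We can therefore ensure that $\operatorname{Tr}(\Pi_ET)\ge3.5\,t(1-t)n^2$. If $\Pi_E\mathcal J$ has exactly $r$ singular values that are at least $c_2$, the two bounds on $T$ give
$$\operatorname{Tr}(\Pi_ET)\le r+(j/\Lambda)c_2^2\,mn^2.$$
Choose $c_2$ small. $\square$

**Lemma 10.** For some $\epsilon>0$, w.h.p. $\|F_E(G)\|>\epsilon^4$ for every $\eta$-balanced $E$.

*Proof.* Take independent GUE tuples $Z^0,Z^1,Z^2$, and build $G=G^2$ in three steps:
$$G^0=\sqrt{1-\epsilon^2-\epsilon^4}\,Z^0,\qquad G^1=G^0+\epsilon Z^1,\qquad G^2=G^1+\epsilon^2Z^2.$$
For small fixed $\epsilon$, w.h.p. all $G^j$ lie in $\mathcal O$ and all $\|Z^j_i\|\le3$. Call this event $\mathcal E$. The constants below do not depend on $\epsilon$.

The projections of trace $t$ have an $\epsilon^4$-net in operator norm of size at most $(C\epsilon^{-4})^{2t(1-t)n^2}$ [S]. If the conclusion fails on $\mathcal E$, then $\|F_E(G^2)\|\le C\epsilon^4$ for some net point $E$. By Taylor's formula, for $j=1,2$,
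$$\|F_E(G^{j-1})\|\le C\epsilon^j\le\epsilon_1,\qquad\big\|\epsilon^{-j}F_E(G^{j-1})+dF_E(G^{j-1})Z^j\big\|\le C\epsilon^j.$$

Fix $E$, and put $r=\lceil3t(1-t)n^2\rceil\ge\eta n^2$. Condition on the steps before $j$, assuming that $G^{j-1}\in\mathcal O$ and that the first inequality holds. The orthonormal coordinates of $Z^j$ are independent Gaussians of variance $n^{-2}$. By Lemma 9, an $r$-dimensional projection of $dF_E(G^{j-1})Z^j$ has density at most $(Cn)^r$.

A ball of radius $C\epsilon^j$ in $\mathbb R^r$ has volume at most $(C\epsilon^j/\sqrt r)^r$. So the second inequality has conditional probability at most $(C\epsilon^j)^r$.

Multiply the bounds for $j=1,2$, and sum over ranks and net points. The probability of failure within $\mathcal E$ is at most
$$\sum_tC^{n^2}\epsilon^{(9-8)t(1-t)n^2}\le n\,(C\epsilon^{\eta/2})^{n^2}.$$
This tends to $0$ if $\epsilon$ is small. $\square$

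Since $\|X_i-G_i\|\to0$, Lemma 10 holds for $X$ with $\epsilon^4/2$. By (2), the finitely many numbers $|y_k(X)|_\Theta=|A(D^k)|_\Theta$ tend to $0$ with $\|[\Theta,B]\|_{\infty\to2}$, uniformly in $n$ on $\mathcal G$. Lemma 5 now gives (II) for any $\delta_0$.

Proposition 4 therefore proves Theorem A for each fixed $m\ge2$. Section 6 left only finitely many values of $m$, so **Theorem A holds with an absolute constant.** $\square$

## 8. Proof of Theorem B

**Part 1.** Put $q=1-|\operatorname{tr}U|^2$ and $S=\operatorname{Ad}U-\mathrm{id}$. Then $\operatorname{Tr}S=-n^2q$ and $\|S\|_{HS}^2=2n^2q$.

Choose the phase of $U$ so that $\operatorname{tr}U\ge0$. Then $\|U-1\|_2^2\le2q$. From $S=L_{U-1}R_{U^*}+R_{U^*-1}$ we get $\|S\|_\flat\le C\sqrt q$. By (4), applied to $z=U-\operatorname{tr}U$, and by Lemma 3,
$$\|SP\|_{HS}^2=2mq+O(\theta mq),\qquad\|PSP\|_{HS}^2=2pmq+vq^2+O(\theta mq).\tag{11}$$
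Therefore
$$\|P_{UWU^*}-P\|_{HS}^2=2\|(1-P)SP\|_{HS}^2=2v(2q-q^2)+O(\theta mq).$$
This is the first claim. It implies the second when $m$ exceeds an absolute constant.

For bounded $m$, principal vectors give orthonormal frames $X,X'$ of $W$ and $W'=UWU^*$ with $\|X-X'\|_{HS}\le\|P-P_{W'}\|_{HS}$. By Lemma 2(c), their members have bounded operator norm. Theorem A then gives
$$c\sqrt q\le\|[\operatorname{Ad}U,A]\|_{\infty\to2}=\|A_{W'}-A\|_{\infty\to2}\le C\|P-P_{W'}\|_{HS}.$$

**Part 2, upper bound.** For a unit vector $\xi$, let $\Pi$ project onto the $(-1)$-eigenspace of $\operatorname{Ad}(1-2\xi\xi^*)$. It has rank $2(n-1)$. By Schur's lemma its average over $\xi$ is $2Q/(n+1)$. So we can choose $\xi$ with $\operatorname{Tr}(P\Pi)\le2m/(n+1)$.

The space $H\cap\ker\Pi$ has dimension $(n-1)^2\ge m$. Choose an $m$-dimensional subspace $W'$ of it containing $(1-\Pi)W$. Then $W'$ has a nontrivial automorphism, and
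$$\|P-P_{W'}\|_{HS}^2=2\operatorname{Tr}(P\Pi)\le\frac{4m}{n+1}.$$

**Part 2, lower bound.** Suppose $P'=P_{W'}$ commutes with $\operatorname{Ad}U\ne\mathrm{id}$. Let $\Gamma$ be the compact group generated by $\operatorname{Ad}U$, and put $\Pi=\int_\Gamma(\mathrm{id}-g)\,dg$. This is the projection onto the orthogonal complement of the commutant of $U$. Its rank $r$ is at least $2(n-1)$, and $\int q(g)\,dg=r/n^2$.

For $g\in\Gamma$ we have $\|[g,P]\|_{HS}\le2\|P-P'\|_{HS}$. Averaging part 1 gives
$$\|P-P'\|_{HS}^2\ge cmr/n^2.$$
This proves the bound with constant $c$. It also proves the sharp bound unless $r\le Cn$, which we now assume.

Let $\mu_1,\dots,\mu_r$ be the eigenvalues of $\Pi P\Pi$ on the range of $\Pi$. Since $\operatorname{Tr}(P(\mathrm{id}-g))=\frac12\|(g-\mathrm{id})P\|_{HS}^2$, averaging (11) gives
$$\sum_j\mu_j=pr(1+O(\theta)).$$
By convexity, $\|\Pi\|_\flat\le C\sqrt r/n$. Lemma 3 and $r\le Cn$ then give
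$$\sum_j\mu_j^2=\|P\Pi P\|_{HS}^2=p^2r+O(\theta pr).$$
Hence $\sum(\mu_j-p)^2=O(\theta pr)$. At most $Cpr$ of the $\mu_j$ exceed $1/2$. As $p\le1/2$, Cauchy–Schwarz gives
$$\sum_j(2\mu_j-1)_+\le C\sqrt\theta\,pr.$$

Put $\bar P=\Pi P\Pi+(1-\Pi)P(1-\Pi)$ and $\psi(x)=\min(x,1-x)$. Since $P'$ commutes with $\Pi$,
$$\|P-P'\|_{HS}^2=\operatorname{Tr}\big(\bar P(1-P')+(1-\bar P)P'\big)\ge\operatorname{Tr}\psi(\bar P).$$
Write $P$ in blocks with respect to $\Pi$. Then $P_{11}-P_{11}^2=P_{12}P_{21}$ and $P_{22}-P_{22}^2=P_{21}P_{12}$ have the same nonzero eigenvalues. Moreover $\psi(x)$ is a function of $x(1-x)$ that vanishes at $0$. So the two blocks contribute equally, and
$$\operatorname{Tr}\psi(\bar P)=2\sum_j\big(\mu_j-(2\mu_j-1)_+\big)\ge(1-C\sqrt\theta)\,2pr.$$
Finally, $2pr\ge4m/(n+1)$. $\square$

## References

- [B] A. Brothier, *Unshaded planar algebras and their associated II$_1$ factors*, arXiv:1202.1298.
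- [C] A. Chirvasitu, *Generically-constrained quantum isotropy*, arXiv:2505.07485.
- [CSW] A. Chirvasitu, P. M. Sołtan, M. Wasilewski, *Quantum-rigid random quantum graphs*, arXiv:2510.21503.
- [CW] A. Chirvasitu, M. Wasilewski, *Random quantum graphs*, arXiv:2011.14149.
- [ER] P. Erdős, A. Rényi, *Asymmetric graphs*, Acta Math. Acad. Sci. Hungar. 14 (1963).
- [GL] R. M. Guralnick, R. Lawther, *Generic stabilizers in actions of simple algebraic groups*, arXiv:1904.13375 and arXiv:1904.13382.
- [Ha] M. B. Hastings, *Random unitaries give quantum expanders*, Phys. Rev. A 76 (2007), arXiv:0706.0556.
- [HT] U. Haagerup, S. Thorbjørnsen, *Random matrices and K-theory for exact C\*-algebras*, Doc. Math. 4 (1999).
- [JSW] V. Jones, D. Shlyakhtenko, K. Walker, *An orthogonal approach to the subfactor of a planar algebra*, Pacific J. Math. 246 (2010).
- [M] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019.
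- [P] G. Pisier, *Quantum expanders and geometry of operator spaces*, J. Eur. Math. Soc. 16 (2014).
- [S] S. Szarek, *Metric entropy of homogeneous spaces*, Banach Center Publ. 43 (1998).
- [V] D. Voiculescu, *Limit laws for random matrices and free products*, Invent. Math. 104 (1991).
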